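\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{fullpage,mathtools,amssymb,booktabs}
\usepackage[british]{babel}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Shapiro's problem, roots of unity and Legendre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1952 H.\,S.~Shapiro asked how large the sum of the first $n$ coefficients can be for a polynomial of degree less than $d$ that is bounded by one on the unit disc. Newman found the answer for $d=2n$ in 1978. We determine the exact maximum for a set of pairs $(n,d)$ of positive density, asymptotically given by $16/33\le n/d\le 20/31$. In this range the maximum depends only on the larger of $n$ and $d-n$, and we give explicit extremal polynomials as well as the nodes of the dual problem. In particular, for large even $d$ Newman's case is a strict local minimum in $n$. Our formula fails for $n/d\ge 2/3$. For all $n<d$ the maximum is $\pi^{-1}\log\min(n,d-n)$ up to a bounded error, whose optimal bounds we determine. For $n\geq 2$ it approaches Landau's bound for holomorphic functions if and only if $d/n\to\infty$.
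\end{abstract}

\maketitle
\tableofcontents

\section{Overview and main results}\label{s:intro}
\noindent
The partial sums of a bounded power series can grow logarithmically, and Landau~\cite{Lan13} found exactly how large they can be. The same question for polynomials of given degree was raised by Shapiro~\cite{Sha52}. Its history is described in the recent paper of Technau~\cite{Tec26}, according to which there had been no progress since Newman~\cite{New78} solved the case in which exactly half of the coefficients are summed.

We review these results in \S\ref{s:recap}. Our main theorem, which solves the problem on a two-dimensional cone of parameters, is stated in \S\ref{s:exact}. In \S\ref{s:rest} we describe what we can say outside this cone, and in \S\ref{s:plan} we explain the idea of the proof.

\subsection{Recap of the known cases}\label{s:recap}
For $f(z)=\sum_\nu a_\nu z^\nu$ write $S_n(f)\coloneqq a_0+\dots+a_{n-1}$, and let $\|f\|$ be the supremum of $|f|$ on the unit disc. It is convenient to count the coefficients that are summed and those that are not.

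\begin{definition}[\cite{Sha52}]
For integers $n,m\ge1$ set $d\coloneqq n+m$. \emph{Shapiro's problem} is to determine
\begin{equation}\label{eq:M}
 M(n,m)\coloneqq\max\bigl\{\,|S_n(f)| : f\in\mathbb{C}[z],\ \deg f<d,\ \|f\|\le1\,\bigr\}.
\end{equation}
In the notation of \cite{Tec26} this is $\mathcal{M}_{n-1,d}$.
\end{definition}

By duality there is a formula $S_n(f)=\sum_j \mu_j f(z_j)$, valid for $\deg f<d$, with $|z_j|=1$ and $\sum_j|\mu_j|=M(n,m)$. Shapiro called the $z_j$ the \emph{nodes}, and noted that he had no general method for finding them; see \cite[\S2.2]{Tec26}.

\subsubsection{Unbounded degree}
Consider the truncation of $(1-z)^{-1/2}$, its reversal, and its squared $L^2$-norm,
\begin{equation}\label{eq:Q}
 Q(z)\coloneqq\sum_{\nu=0}^{n-1}\binom{2\nu}{\nu}\frac{z^\nu}{4^\nu},\qquad
 Q^\sharp(z)\coloneqq z^{n-1}Q(1/z),\qquad
 L_n\coloneqq\sum_{\nu=0}^{n-1}\binom{2\nu}{\nu}^{\!2}\frac1{16^\nu}.
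\end{equation}
Landau~\cite{Lan13} proved that $|S_n(f)|\le L_n\|f\|$ for all bounded holomorphic $f$. Equality holds for $B_n\coloneqq Q^\sharp/Q$, which is holomorphic on the closed disc and unimodular on the circle. It is known \cite{Wat30,Bru82} that
\begin{equation}\label{eq:L_asy}
 L_n-\frac{\log n}{\pi}\quad\text{increases strictly to}\quad c_{\mathrm L}\coloneqq\frac{\gamma+\log16}{\pi}=1.0662\ldots,
\end{equation}
where $\gamma$ is Euler's constant.

\subsubsection{The diagonal}
For $K\ge1$ put
\begin{equation}\label{eq:N}
 N_K\coloneqq\frac12+\frac1{2K}\sum_{l=1}^K\frac1{\sin\varphi_l},\qquad \varphi_l\coloneqq\frac{(2l-1)\pi}{2K}.
\end{equation}
Newman's theorem \cite{New78} states that $M(n,n)=N_n$. The number $2N_K-1$ is the Lebesgue constant for interpolation at $K$ Chebyshev points, so by \cite{Gun80}
\begin{equation}\label{eq:N_asy}
 0<N_K-\frac{\log K}{\pi}-c_{\mathrm N}<\frac{\pi}{144K^2},\qquad
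 c_{\mathrm N}\coloneqq\frac12+\frac{\gamma+\log(8/\pi)}{\pi}=0.9812\ldots
\end{equation}
In particular $N_K$ is strictly increasing in $K$.

\subsubsection{Recent estimates}
Technau~\cite{Tec26} showed that $M(n,m)=L_n\bigl(1-O(n^3\e^{-d/(5n)})\bigr)$. This gives $M(n,m)=\pi^{-1}\log n+O(1)$ when $d>16\,n\log n$, and he asked whether $d\gg n$ suffices. He also applied Newman's method to other functionals, and obtained upper bounds off the diagonal, such as $M(3,2)\le4/3$.

\subsection{Exact values}\label{s:exact}
Our main result is

\begin{theorem}\label{thm:main}
{\normalfont\textbf{i.}} (Long sums) If $(11n+5)/20\le m\le n$ then $M(n,m)=N_n$.

{\normalfont\textbf{ii.}} (Short sums) If $n\le m\le17n/16$ then $M(n,m)=N_m$.
\end{theorem}

\noindent For large $d$ this covers the range $16/33\le n/d\le20/31$, which is about $16\%$ of all cases. We prove the two parts in \S\ref{s:long} and \S\ref{s:short} by constructing extremal polynomials.

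Part~(i) says that almost $45\%$ of the unsummed coefficients in Newman's case can be set to zero at no cost. Part~(ii) describes what happens if one allows more of them instead: the maximum grows at once, just as if the number of summed coefficients had been increased too.

\subsubsection{Nodes}
Let $K\coloneqq\max(n,m)$. In \S\ref{s:quad} we will see that for $\deg f<d$
\begin{equation}\label{eq:nodes}
 S_n(f)=\frac12\,f(1)+\frac1K\sum_{\omega^K=-1}\frac{\omega^{1-n}}{1-\omega}\,f(\omega).
\end{equation}
The moduli of the weights add up to $N_K$.

\begin{corollary}
{\normalfont\textbf{i.}} In the range of Theorem~\ref{thm:main}, with $K\ge2$, the nodes are $1$ and the $K$th roots of $-1$, and \eqref{eq:nodes} is the only formula of minimal total weight.

{\normalfont\textbf{ii.}} For even $d\ge66$ the function $n\mapsto M(n,d-n)$ has a strict local minimum at $n=d/2$.
\end{corollary}
\begin{proof}
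As $N_K>1$, an extremal $f$ is not a monomial. So $1-|f|^2$ is a nonzero, nonnegative trigonometric polynomial of degree less than $d$, and has at most $d-1$ distinct zeros. Every minimal formula is supported on these zeros, where the point evaluations are linearly independent. This gives~(i). For~(ii), the values at $n=d/2\pm1$ both equal $N_{d/2+1}>N_{d/2}$.
\end{proof}

\subsubsection{Example}\label{s:example}
The smallest off-diagonal case of Theorem~\ref{thm:main} is $(n,m)=(3,2)$. Here our construction gives
\begin{equation}\label{eq:example}
 f(z)=\tfrac19\,(2+4z+6z^2-4z^3+z^4),\qquad
 1-|f(\e^{\I\theta})|^2=\tfrac8{81}\sin^2\theta\,(2\cos\theta-1)^2.
\end{equation}
Thus $\|f\|=1$ and $S_3(f)=4/3=N_3$. Technau's bound $M(3,2)\le4/3$ is therefore sharp.

\subsubsection{Limits of validity}
The constants in Theorem~\ref{thm:main} have not been optimised, but $11/20$ cannot be lowered to $1/2$, and $17/16$ cannot be raised to $1.31$.

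\begin{proposition}\label{prop:limits}
We have $M(n,m)<N_{\max(n,m)}$ if $m\le n/2$, and also if $m\ge2\pi\e^{-\pi/2}\,n=1.306\ldots n$.
\end{proposition}
\noindent This is shown in \S\ref{s:limits}.

\subsection{The remaining range}\label{s:rest}
We do not obtain exact values outside the range of Theorem~\ref{thm:main}, so Shapiro's problem remains open there. The following estimates hold without that restriction.

\begin{theorem}\label{thm:asy}
{\normalfont\textbf{i.}} For all $n,m\ge1$
\begin{equation}\label{eq:uniform}
 c_{\mathrm N}<M(n,m)-\frac1\pi\log\min(n,m)<1+c_{\mathrm L},
\end{equation}
and both constants are best possible.

{\normalfont\textbf{ii.}} If $m\ge n$ then $0\le L_n-M(n,m)\le(n-1)/(m+1)$.

{\normalfont\textbf{iii.}} Along any sequence of pairs with $n\ge2$ we have $L_n-M(n,m)\to0$ if and only if $d/n\to\infty$.
\end{theorem}

\begin{remarks}
\textbf{i.}~Part~(i) answers Technau's question: $M(n,m)=\pi^{-1}\log n+O(1)$ holds precisely when $d/n$ stays away from~$1$.
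\textbf{ii.}~Theorem~\ref{thm:asy} is much easier than Theorem~\ref{thm:main}, and does not depend on it. We deduce it from the results of Landau and Newman in \S\ref{s:asy}.
\end{remarks}

\subsection{Plan of proofs: interpolation under an envelope}\label{s:plan}
Formula \eqref{eq:nodes} shows that $M(n,m)\le N_K$. To attain this bound we need a polynomial of norm one with prescribed unimodular values at the nodes. Interpolation with Fej\'er kernels, as used in \cite{New78,Tec26}, needs $2K$ coefficients for this, whereas we only have $n+m$.

We therefore parametrise all candidates. After multiplication by a phase, the imaginary part of an extremal polynomial is forced by Hermite interpolation, and its real part is a fixed cosine times a free trigonometric polynomial $R$. The condition $\|f\|\le1$ becomes a pointwise bound $|R|\le E$ with an explicit \emph{envelope} $E$, and the condition on the degree prescribes the outer Fourier coefficients of $R$. The envelope decays only like an inverse square root. A Legendre polynomial decays at the same rate, so one of rather low degree fits underneath. This is what allows us to prescribe nearly $90\%$ of the coefficients of $R$ in Theorem~\ref{thm:main}~(i).

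\subsection{Outline}
In \S\ref{s:setup} we reduce Theorem~\ref{thm:main} to the construction of $R$, and collect a few facts about the Dirichlet and Legendre kernels. The envelope is estimated in \S\ref{s:env}, and the rest of \S\ref{s:proofs} contains the proofs of the results above. Appendix~\ref{s:glossary} lists the notation.

\section{Analytic setup}\label{s:setup}
\noindent
Throughout we write
\begin{equation}\label{eq:notation}
 K\coloneqq\max(n,m),\qquad q\coloneqq2\min(n,m)-K,\qquad U\coloneqq\{1-K,\,3-K,\,\dots,\,K-1\},
\end{equation}
and $\sinc x\coloneqq(\sin x)/x$. Note that $U$ has $K$ elements, all of the same parity as $q-1$.

\subsection{Quadrature}\label{s:quad}
Let $\mathcal{T}_K$ be the space of trigonometric polynomials $F(\varphi)=\sum_j F_j\,\e^{\I j\varphi}$ with $j$ odd and $|j|<2K$. The substitution
\begin{equation}\label{eq:fF}
 F(\varphi)=\e^{-\I(2n-1)\varphi}f(\e^{2\I\varphi})
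\end{equation}
identifies the polynomials of degree less than $d$ with those $F\in\mathcal{T}_K$ whose frequencies obey $-2n<j<2m$. It preserves the supremum norm, and $S_n(f)=\sum_{j<0}F_j$.

\begin{lemma}[cf.~\cite{New78}]\label{lem:quad}
For $F\in\mathcal{T}_K$,
\begin{equation}\label{eq:quad}
 \sum_{j<0}F_j=\frac12\,F(0)+\frac{\I}{2K}\sum_{l=1}^K\frac{F(\varphi_l)}{\sin\varphi_l}.
\end{equation}
Hence $M(n,m)\le N_K$. If $|F|\le1$ then \eqref{eq:quad} equals $N_K$ if and only if $F(0)=1$ and $F(\varphi_l)=-\I$ for all $l$.
\end{lemma}
\begin{proof}
Let $0<j<2K$ be odd. The set of the $\varphi_l$ is invariant under $\varphi\mapsto\pi-\varphi$, so $\cos j\varphi/\sin\varphi$ has mean zero on it. Next, $\sin j\varphi/\sin\varphi=1+2\sum_{r=1}^{(j-1)/2}\cos2r\varphi$ has mean one, since $\sum_l\cos2r\varphi_l=0$ for $0<r<K$. This proves \eqref{eq:quad} for $F=\e^{\pm\I j\varphi}$. The other claims follow from $\sin\varphi_l>0$.
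\end{proof}
\noindent Substituting \eqref{eq:fF} into \eqref{eq:quad} gives \eqref{eq:nodes}.

\subsection{Interpolation}\label{s:interp}
The shifted Fej\'er kernels
\begin{equation}\label{eq:fejer}
 h_l(\varphi)\coloneqq\frac{\cos^2K\varphi}{K^2\sin^2(\varphi-\varphi_l)}
 =\frac1K\sum_{|r|<K}\Bigl(1-\frac{|r|}K\Bigr)\e^{2\I r(\varphi-\varphi_l)}
\end{equation}
satisfy $h_l\ge0$, $\sum_lh_l=1$ and $h_l(\varphi_{l'})=\delta_{ll'}$. Define
\begin{equation}\label{eq:V}
 V(\varphi)\coloneqq\sum_{l=1}^Kh_l(\varphi)\cos(\varphi-\varphi_l)\ \in\ \mathcal{T}_K,\qquad\text{so that}\quad |V|\le1,\quad V(\varphi_l)=1.
\end{equation}
This is the Hermite interpolant of a square wave, of the same kind as the approximations to the sign function in \cite{Vaa85}.

By \eqref{eq:fejer} the coefficient of $\e^{\I j(\varphi-\varphi_l)}$ in the $l$th summand of \eqref{eq:V} is $(1-|j|/2K)/K$. Moreover $\sum_l\e^{-\I j\varphi_l}=-\I/\sin(j\pi/2K)$ for odd $j$. Writing $j=K+u$ we find
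\begin{equation}\label{eq:V_fourier}
 V(\varphi)=\sum_{u\in U}v_u\sin(K+u)\varphi,\qquad
 v_u\coloneqq\frac1K\,\tau\Bigl(1-\frac uK\Bigr),\qquad
 \tau(\sigma)\coloneqq\frac{\sigma}{\sin(\pi\sigma/2)}.
\end{equation}
The Taylor coefficients of $x/\sin x$ are nonnegative, so $\tau$ increases from $2/\pi$ to $1$ on $[0,1]$.

Using $\sum_l h_l=1$ and the symmetry $\varphi_l\mapsto\pi-\varphi_l$ we also have
\begin{equation}\label{eq:A}
 1-V(\varphi)=A(\varphi)\cos^2K\varphi,\qquad
 A(\varphi)\coloneqq\frac1{K^2}\sum_{l=1}^K\frac1{1-\cos(\varphi+\varphi_l)}.
\end{equation}
The function $A$ is convex on $[0,\pi]$. Since $V(0)=V(\pi)=0$ it equals $1$ at both ends, whence $0<A\le1$ on this interval.

\begin{definition}
The \emph{envelope} is the positive function $E$ on $[0,\pi/2]$ given by
\begin{equation}\label{eq:E}
 E^2\coloneqq A\,(2-A\cos^2K\varphi),\qquad\text{so that}\quad1-V^2=E^2\cos^2K\varphi.
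\end{equation}
\end{definition}
\noindent The first expression increases with $A\in[0,1]$, so lower bounds for $A$ may be substituted into it.

\begin{proposition}\label{prop:reduction}
Let $q\ge1$, and put $\epsilon=1$ if $n\ge m$ and $\epsilon=-1$ otherwise. Suppose that $R(\varphi)=\sum_{u\in U}\rho_u\e^{\I u\varphi}$ is real and even, and obeys
\begin{enumerate}
 \item[a.] $R(0)=1$;
 \item[b.] $\rho_u=\epsilon\,v_{|u|}$ whenever $|u|>q$;
 \item[c.] $|R|\le E$ on $[0,\pi/2]$.
\end{enumerate}
Then $M(n,m)=N_K$, and an extremal polynomial is given by \eqref{eq:fF} with
\begin{equation}\label{eq:F}
 F(\varphi)=R(\varphi)\cos K\varphi-\I\,V(\varphi).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:V_fourier} the Fourier coefficients of $F\in\mathcal{T}_K$ are
\begin{equation}\label{eq:F_coeffs}
 F_{K+u}=\tfrac12\,(\rho_u-v_u),\qquad F_{-K-u}=\tfrac12\,(\rho_{-u}+v_u),\qquad u\in U.
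\end{equation}
As $K+q=2\min(n,m)$, condition~(b) removes the frequencies $j>2m$ if $n\ge m$, and the frequencies $j<-2n$ otherwise. So $F$ corresponds to a polynomial of degree less than $d$. By (c) and \eqref{eq:E} we have $|F|\le1$ on $[0,\pi/2]$, and thus everywhere, since $|F|$ is even and $\pi$-periodic. Finally $F(0)=1$ and $F(\varphi_l)=-\I$, so Lemma~\ref{lem:quad} applies.
\end{proof}

\subsection{Dirichlet and Legendre kernels}\label{s:kernels}
We will build $R$ from the normalised Dirichlet kernels $D_r(\varphi)\coloneqq\sin(r\varphi)/(r\sin\varphi)$ and the Legendre polynomials $P_\ell$. Recall that both $D_{\ell+1}(\varphi)$ and $P_\ell(\cos\varphi)$ are convex combinations of $\cos u\varphi$ for $u=\ell,\ell-2,\dots,-\ell$. In particular they are bounded by one. We use the sharpened Bernstein inequality of Antonov and Holshevnikov, see \cite{Lor83}:
\begin{equation}\label{eq:bernstein}
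 P_\ell(\cos\varphi)^2\le\frac{2}{\pi\,(\ell+\frac12)\sin\varphi},\qquad \ell\ge0,\quad 0<\varphi<\pi.
\end{equation}

\begin{lemma}\label{lem:kernels}
Let $0\le\varphi\le\pi/2$.

{\normalfont\textbf{i.}} If $r\varphi\le\pi$ then $D_r(\varphi)\ge0$ and $1-D_r(\varphi)\ge(1-r^{-2})(1-\sinc r\varphi)$.

{\normalfont\textbf{ii.}} We have $D_r(\varphi)\ge-0.39$ and $P_\ell(\cos\varphi)\ge-0.68$ for all $r\ge1$ and $\ell\ge0$.

{\normalfont\textbf{iii.}} For $0\le y\le\pi$ and $0\le\lambda\le1$ we have $1-\sinc\lambda y\ge\lambda^2(1-\sinc y)$ and $1-\cos y\le3\,(1-\sinc y)$.
\end{lemma}
\begin{proof}
(i) Put $x=r\varphi$; by continuity we may assume $0<x<\pi$. Comparing Taylor series gives $\varphi/\sin\varphi-1\le r^{-2}(x/\sin x-1)$. Multiplication by $\sinc x$ yields $D_r\le\sinc x+r^{-2}(1-\sinc x)$.

(ii) If $D_r(\varphi)<0$ then $\varphi>\pi/r$, so $r\ge3$ and $r\sin\varphi\ge r\sin(\pi/r)\ge3\sin(\pi/3)>1/0.39$. If $P_\ell(\cos\varphi)<0$ then $\varphi>\pi/2\ell$, so $\ell\ge2$ and $\ell\sin\varphi\ge\sqrt2$. Now use \eqref{eq:bernstein}.

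(iii) Concavity of the sine gives $1-\cos\lambda x\ge\lambda^2(1-\cos x)$ for $0\le x\le\pi$. Average over $x\in[0,y]$ to get the first claim, and over $\lambda\in[0,1]$ at $x=y$ to get the second.
\end{proof}

\section{Derivations}\label{s:proofs}
\noindent
For $0<\varphi\le\pi/2$ we use the rescaled variables
\begin{equation}\label{eq:yY}
 y\coloneqq K\varphi,\qquad Y\coloneqq K\sin\varphi,\qquad \xi\coloneqq1/Y,\qquad\text{so that}\quad 2y/\pi\le Y\le y.
\end{equation}
Decimal constants in inequalities are rounded in the safe direction.

\subsection{The envelope}\label{s:env}
We need lower bounds on $E$ that are uniform in $K$. We begin with two bounds on $A$, which are accurate for small and for large $y$, respectively.

\begin{lemma}\label{lem:A}
For $0<\varphi\le\pi/2$,
\begin{equation}\label{eq:A_bounds}
 A(\varphi)\ge A_\infty(y)\coloneqq\!\sum_{h=\frac12,\frac32,\dots}\frac2{(y+\pi h)^2},\qquad
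 A(\varphi)\ge a(Y)\coloneqq\frac2\pi\,\frac{Y}{Y^2+5/6}.
\end{equation}
\end{lemma}
\begin{proof}
Insert the expansion
\begin{equation}\label{eq:pf}
 \frac1{1-\cos x}=\sum_{p\in\mathbb{Z}}\frac2{(x+2\pi p)^2}
\end{equation}
into \eqref{eq:A} to get
\begin{equation}\label{eq:A_pf}
 A(\varphi)=\frac2{\pi^2}\sum_{p\in\mathbb{Z}}\,\sum_{l=1}^K\Bigl(\frac y\pi+l-\frac12+2Kp\Bigr)^{-2}.
\end{equation}
The numbers $|l-\frac12+2Kp|$ run exactly once through $\frac12,\frac32,\dots$. As $(y-\pi h)^{-2}\ge(y+\pi h)^{-2}$, the first bound follows.

For the second, let $g(x)\coloneqq x/(x^2+1/12)=\re\,(x+\I/\sqrt{12})^{-1}$. For real $X\ne0$,
\[
 g\bigl(X-\tfrac12\bigr)-g\bigl(X+\tfrac12\bigr)=\frac{X^2-1/3}{X^4-X^2/3+1/9}\le\frac1{X^2}.
\]
With this estimate the inner sum in \eqref{eq:A_pf} telescopes. Setting $\eta\coloneqq\pi/(\sqrt{12}\,K)$ and using the partial fractions of the cosecant, we obtain
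\[
 A(\varphi)\ge\frac2{\pi^2}\sum_{r\in\mathbb{Z}}(-1)^r g\Bigl(\frac y\pi+Kr\Bigr)
 =\frac2{\pi K}\,\re\frac1{\sin(\varphi+\I\eta)}
 =\frac2\pi\,\frac{Y\cosh\eta}{Y^2+K^2\sinh^2\eta}.
\]
Since $\eta<1$ we have $(\sinh\eta/\eta)^2\le1+\eta^2/2\le\cosh\eta$. Finally $K^2\eta^2=\pi^2/12<5/6$.
\end{proof}

\begin{proposition}\label{prop:env}
{\normalfont\textbf{i.}} If $y\le\pi$ then $E\ge G(y)\coloneqq1-0.59\,(1-\sinc y)\ge0.41$.

{\normalfont\textbf{ii.}} If $y\ge\pi$ and $Y\le4$ then $E\ge0.52$.

{\normalfont\textbf{iii.}} If $Y\ge4$ then $E^2\ge1.273\,\xi-0.671\,\xi^2$.
\end{proposition}
\begin{proof}
Note that $a(Y)$ decreases for $Y\ge1$, and that $y\ge2$ implies $Y>1$. In case~(ii) we get $A\ge a(4)>0.151$, so $E^2\ge A(2-A)>0.279>0.52^2$. In case~(iii) we have $\frac2\pi(\xi-\frac56\xi^3)\le a(Y)\le\frac2\pi\xi$ and $\xi\le1/4$, so
\[
 E^2\ge2a(Y)-a(Y)^2\ge\frac4\pi\,\xi-\Bigl(\frac4{\pi^2}+\frac5{6\pi}\Bigr)\xi^2\ge1.273\,\xi-0.671\,\xi^2.
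\]
We divide the proof of (i) into three steps.

\textit{Step i. An exact formula for $y\le2$.} By \eqref{eq:pf} with $x=y+\pi/2$,
\[
 \beta(y)\coloneqq\frac1{1+\sin y}-A_\infty(y)=\sum_{h=\frac32,\frac72,\frac{11}2,\dots}\frac{8\pi hy}{(\pi^2h^2-y^2)^2}.
\]
Hence $1-A_\infty\cos^2y=\sin y+\beta\cos^2y$. Squaring this identity and using $A\ge A_\infty$ gives
\begin{equation}\label{eq:E_beta}
 1-E^2\le1-A_\infty\,(2-A_\infty\cos^2y)=2\beta\sin y+\beta^2\cos^2y.
\end{equation}

\textit{Step ii. The estimate for $y\le2$.} Put $s\coloneqq y^2\le4$. We have $(3\pi/2)^2>22$ and
\[
 \beta'(0)=\frac{64}{\pi^3}\sum_{r\ge0}\frac1{(4r+3)^3}
 \le\frac{64}{\pi^3}\Bigl(\frac1{3^3}+\frac1{7^3}+\frac1{11^3}+\frac14\int_{13}^\infty\frac{\mathrm{d}x}{x^3}\Bigr)<0.086,
\]
so $0\le\beta(y)\le0.086\,y\,(1-s/22)^{-2}$. Furthermore
\[
 |\cos y|\le\sinc y\le1-\frac s6+\frac{s^2}{120}\le\Bigl(1-\frac s{14}\Bigr)\Bigl(1-\frac s{22}\Bigr)^{2}.
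\]
The first inequality is standard on $[0,\pi/2]$, and follows from $|\cos2|<\sinc2$ on $[\pi/2,2]$. In the last one the difference is at least $s/231-s^3/6776\ge0$. As $2\cdot0.086+0.086^2<0.18$, \eqref{eq:E_beta} yields
\begin{equation}\label{eq:E_near}
 1-E^2\le0.18\,s\,(1-s/14).
\end{equation}
On the other hand, $1-G^2=t\,(2-t)$ increases with $t=1-G\in[0,1]$, and $t\ge0.59\,\frac s6\,(1-\frac s{20})$. Using $(1-s/20)^2\le1-0.09\,s$ we get
\begin{equation}\label{eq:G_near}
 1-G^2\ge s\,(0.1966-0.0196\,s+0.00087\,s^2).
\end{equation}
Together \eqref{eq:E_near} and \eqref{eq:G_near} give $E^2-G^2\ge s\,(0.0166-0.0068\,s+0.00087\,s^2)$. The quadratic factor has negative discriminant, so $E\ge G$.

\textit{Step iii. The range $2\le y\le\pi$.} Here $A\ge a(Y)\ge a(y)$. The functions $a$ and $G$ decrease while $\cos^2$ increases, so evaluation at the endpoints and \eqref{eq:E} give the following bounds.
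\begin{center}
\begin{tabular}{ccccc}\toprule
 range of $y$ & $A\ge$ & $\cos^2y\le$ & $E^2\ge$ & $G^2\le$\\ \midrule
 $[2,\,2.2]$ & $0.246$ & $0.35$ & $0.470$ & $0.461$\\
 $[2.2,\,2.5]$ & $0.224$ & $1$ & $0.397$ & $0.393$\\
 $[2.5,\,\pi]$ & $0.186$ & $1$ & $0.337$ & $0.304$\\ \bottomrule
\end{tabular}
\end{center}
In each row $E\ge G$, which completes the proof.
\end{proof}

\subsection{Long sums}\label{s:long}
For $m\le n$ we have $K=n$ and $q=2m-n$. We extend the prescribed coefficients to all frequencies by setting
\begin{equation}\label{eq:T}
 T(\varphi)\coloneqq\sum_{u\in U}v_{|u|}\,\e^{\I u\varphi},\qquad c\coloneqq1-T(0).
\end{equation}

\begin{lemma}\label{lem:T}
{\normalfont\textbf{i.}} $T$ is a linear combination of $D_K,D_{K-2},\dots$ with nonnegative coefficients, that of $D_K$ being at least $2/\pi$. Moreover $|T|\le\xi$.

{\normalfont\textbf{ii.}} If $K\ge2$ then $0<c\le1-2/\pi$. If $K\ge5$ then $c\le0.265$.
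\end{lemma}
\begin{proof}
The $v_{|u|}$ lie in $[2/(\pi K),1/K]$ and decrease with $|u|$. Summation by parts gives
\begin{equation}\label{eq:abel}
 T(\varphi)=\sum_{r=K,K-2,\dots}t_r\,\frac{\sin r\varphi}{\sin\varphi},\qquad
 t_r\ge0,\qquad t_K=v_{K-1}\ge\frac2{\pi K},\qquad\sum_rt_r\le\frac1K.
\end{equation}
This proves~(i).

Next, $T(0)$ is the mean of $\tau(\sigma)$ over the $K$ values $\sigma=1-|u|/K$. For $K\geq 2$ these are not all equal to one, which gives the first claim in~(ii). For even $K$ the means of $\sigma^2$ and $\sigma^4$ are
\[
 \tfrac13\,(1-K^{-2})\qquad\text{and}\qquad\tfrac1{15}\,(1-K^{-2})(3-7K^{-2}).
\]
For odd $K$ they are given by the trapezoidal rule on $[-1,1]$, so by convexity they are at least $1/3$ and $1/5$. For every $K\ge5$ they thus exceed $0.324$ and $0.1818$. From $x/\sin x\ge1+x^2/6+7x^4/360$ we conclude that
\[
 T(0)\ge\frac2\pi\Bigl(1+\frac{\pi^2}{24}\cdot0.324+\frac{7\pi^4}{5760}\cdot0.1818\Bigr)>0.735.\qedhere
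\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(i)]
For $n\le3$ the only cases are $m=n$, which is Newman's theorem, and $(3,2)$, which follows from \eqref{eq:example} and Lemma~\ref{lem:quad}. So let $K=n\ge4$. The hypothesis reads $q-\frac12\ge K/10$. We take
\begin{equation}\label{eq:R_long}
 R(\varphi)\coloneqq T(\varphi)+c\,P_{q-1}(\cos\varphi).
\end{equation}
Conditions (a) and (b) of Proposition~\ref{prop:reduction} hold by construction. By Lemma~\ref{lem:T}, $R$ is a convex combination of Dirichlet kernels and a Legendre polynomial, in which $D_K$ has weight at least $2/\pi$. Hence
\begin{equation}\label{eq:R_upper}
 R\le1-\frac2\pi\,(1-D_K).
\end{equation}
We check condition~(c) against Proposition~\ref{prop:env} in four zones.

\textit{Zone i: $y\le\pi$.} We have $\frac2\pi(1-K^{-2})\ge\frac{15}{8\pi}>0.59$, so \eqref{eq:R_upper} and Lemma~\ref{lem:kernels}~(i) give $R\le G\le E$. All $D_r$ with $r\le K$ are nonnegative here, so $R\ge-c>-0.41\ge-E$.

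\textit{Zone ii: $y\ge\pi$ and $Y\le4$.} By \eqref{eq:yY} we have $\pi\le y\le2\pi$. Thus $D_K\le0$ and $R\le1-2/\pi$. By Lemma~\ref{lem:kernels}~(ii),
\[
 R\ge-0.39\cdot\frac2\pi-0.68\,\Bigl(1-\frac2\pi\Bigr)>-\frac12.
\]
Therefore $|R|\le1/2<E$.

\textit{Zone iii: $4<Y\le7$.} Now $K\ge5$, so $|R|\le\xi+0.265$ and
\[
 R^2-E^2\le1.671\,\xi^2-0.743\,\xi+0.0703.
\]
The right-hand side is convex, and negative at both $\xi=1/7$ and $\xi=1/4$.

\textit{Zone iv: $Y\ge7$.} By \eqref{eq:bernstein} and the hypothesis, $P_{q-1}(\cos\varphi)^2\le20\,\xi/\pi$. Hence
\[
 |R|\le\Bigl(\frac1{\sqrt7}+0.265\sqrt{\frac{20}\pi}\,\Bigr)\sqrt\xi<1.05\sqrt\xi,\qquad
 E\ge\sqrt{\Bigl(1.273-\frac{0.671}7\Bigr)\xi}>1.08\sqrt\xi.
\]
So $|R|\le E$ throughout, and Proposition~\ref{prop:reduction} applies.
\end{proof}

\subsection{Short sums}\label{s:short}
For $m>n$ the prescribed coefficients are negative. This flattens $R$ near $\varphi=0$, where it has to bend down at least as fast as the envelope. That is why we obtain a narrower range on this side.

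\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
We may assume $n<m\le17n/16$. Then $K=m\ge17$ and $q=2n-m$, with $\lambda\coloneqq q/K\ge15/17$ and $q\ge15$. We take
\begin{equation}\label{eq:R_short}
 R\coloneqq(1+W_0)\,D_q-W,\qquad
 W(\varphi)\coloneqq\!\sum_{u\in U,\ |u|>q}\!v_{|u|}\,\e^{\I u\varphi},\qquad W_0\coloneqq W(0).
\end{equation}
Again conditions (a) and (b) of Proposition~\ref{prop:reduction} are clear. The sum $W$ has $K-q\le2K/17$ terms, with coefficients at most $\tau(2/17)/K<0.641/K$. As in \eqref{eq:abel} it can be written as $\sum_{r>q}t_r\,(\sin r\varphi-\sin q\varphi)/\sin\varphi$, with $\sum_{r>q}t_r<0.641/K$. Therefore
\begin{equation}\label{eq:W}
 |W|\le W_0\le0.076,\qquad|W|\le1.29\,\xi.
\end{equation}

First let $y\le\pi$. Lemma~\ref{lem:kernels}~(i) and (iii) give
\[
 1-D_q\ge(1-q^{-2})\,\lambda^2\,(1-\sinc y)\ge\tfrac{224}{289}\,(1-\sinc y),
\]
as well as $W_0-W\le W_0\,(1-\cos y)\le3W_0\,(1-\sinc y)$. It follows that
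\[
 1-R=(1+W_0)(1-D_q)-(W_0-W)\ge(0.775-2.225\,W_0)(1-\sinc y)\ge0.6\,(1-\sinc y).
\]
So $R\le G\le E$. As $D_q\ge0$ here, we also have $R\ge-W_0>-E$.

Now let $y\ge\pi$. Then $Y\ge K\sin(\pi/K)>3$, and $|R|\le1.076\,\xi/\lambda+|W|\le1.22\,\xi+|W|$. If $Y\le4$ this is less than $0.49<E$. If $Y\ge4$ we use the geometric mean of the two bounds in \eqref{eq:W} to get
\[
 |R|\le\bigl(0.61+\sqrt{0.076\cdot1.29}\,\bigr)\sqrt\xi<\sqrt\xi<E.
\]
Thus condition~(c) holds too, and Proposition~\ref{prop:reduction} applies.
\end{proof}

\subsection{Limits of validity}\label{s:limits}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Let $2m\le n=K$, and suppose that $M(n,m)=N_K$. By Lemma~\ref{lem:quad} there is an $F\in\mathcal{T}_K$ with $F_j=0$ for $j>2m$ such that $|F|\le1$, $F(0)=1$ and $F(\varphi_l)=-\I$.

Up to the factor $\e^{-\I(2K-1)\varphi}$, the elements of $\mathcal{T}_K$ are polynomials of degree less than $2K$ in $z=\e^{2\I\varphi}$. Both $V$ and $-\im F$ attain their maximum~$1$ at each $\varphi_l$. So $V+\im F\in\mathcal{T}_K$ has $K$ double zeros in $z$, and vanishes identically. Likewise $\re F$ is divisible by $z^K+1$. Thus $F$ has the form \eqref{eq:F} for some real $R=\sum_{u\in U}\rho_u\e^{\I u\varphi}$ with $R(0)=1$.

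For $u\in U$ with $u\ge0$, the odd number $K+u$ exceeds $2m$. By \eqref{eq:F_coeffs} this forces $\rho_u=v_u$. Since $R$ is real it follows that $R=T$. But $T(0)<1$ by Lemma~\ref{lem:T}~(ii), a contradiction.

For the second claim note that $\exp\bigl(\pi(c_{\mathrm L}-c_{\mathrm N})\bigr)=2\pi\e^{-\pi/2}$. If $m/n$ is at least this number, then \eqref{eq:L_asy} and \eqref{eq:N_asy} give $M(n,m)\le L_n<N_m$.
\end{proof}

\subsection{Asymptotics}\label{s:asy}

\begin{proof}[Proof of Theorem~\ref{thm:asy}~(i)]
The function $M(n,m)$ is nondecreasing in $m$, and also in $n$, as one sees by replacing $f$ by $zf$. Reversing the order of the coefficients shows that
\begin{equation}\label{eq:reversal}
 M(n,m)=\max\bigl\{\,|f(1)-S_m(f)| : \deg f<d,\ \|f\|\le1\,\bigr\}.
\end{equation}
With $k=\min(n,m)$ the theorems of Newman and Landau therefore give
\[
 N_k\le M(n,m)\le\min(L_n,\,1+L_m)\le1+L_k.
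\]
Now \eqref{eq:uniform} follows from \eqref{eq:L_asy} and \eqref{eq:N_asy}. The lower constant is approached along the diagonal.

For the upper constant fix $m$, and consider $f_r(z)\coloneqq B_m(z)\,(z-r)/(1-rz)$ with $0<r<1$. We have $\|f_r\|=1$ and $f_r(1)=1$, while $S_m(f_r)\to-L_m$ as $r\to1$. Each $f_r$ is a uniform limit of polynomials on the closed disc. By \eqref{eq:reversal} we get $M(n,m)\to1+L_m$ as $n\to\infty$. Finally let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asy}~(ii)]
Write $B_n=\sum_\nu b_\nu z^\nu$ and set
\[
 f(z)\coloneqq\sum_{\nu=0}^{d-1}\Bigl(1-\frac{|\nu-n+1|}{m+1}\Bigr)\,b_\nu\,z^\nu.
\]
On the circle $z^{1-n}f$ is a Fej\'er mean of $z^{1-n}B_n$, so $\|f\|\le1$. Moreover
\[
 L_n-S_n(f)=\frac1{m+1}\sum_{\nu=0}^{n-2}(n-1-\nu)\,b_\nu.
\]
The last sum is $n-1$ times a Fej\'er mean of $B_n$ at $z=1$, so its modulus is at most $n-1$.
\end{proof}

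\begin{proof}[Proof of Theorem~\ref{thm:asy}~(iii)]
Sufficiency follows from part~(ii). For necessity we must show that, for every $C$, the difference $\Delta\coloneqq L_n-M(n,m)$ is bounded away from zero when $n\ge2$ and $m\le Cn$.

Choose an extremal $f$ with $S_n(f)=M(n,m)$. As in Landau's argument, $Q^2=1+z+\dots+z^{n-1}+O(z^n)$ implies that $S_n(f)=\langle Qf,Q^\sharp\rangle$ in $L^2$ of the circle. Since $\|Q\|_2^2=\|Q^\sharp\|_2^2=L_n$,
\begin{equation}\label{eq:deficit}
 \|Qf-Q^\sharp\|_2^2\le2\Delta.
\end{equation}
If $\Delta=0$ then $f$ is constant, by comparing degrees, which contradicts $L_n>1$. So $\Delta>0$ for each pair, and it remains to consider $n\to\infty$.

By Stirling's formula we have, locally uniformly in $w\in\mathbb{C}$,
\[
 \frac{Q(\e^{w/n})}{\sqrt n}\to p(w)\coloneqq\int_0^1\frac{\e^{wt}}{\sqrt{\pi t}}\,\mathrm{d}t,\qquad
 \frac{Q^\sharp(\e^{w/n})}{\sqrt n}\to\e^w\,p(-w).
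\]
The entire function $p$ has exponential type and tends to zero at both ends of the imaginary axis. It is therefore not an exponential, so by Hadamard's theorem it has a zero $w_0$. Integration by parts gives
\[
 \sqrt\pi\,w\,p(w)=\e^w-1+\frac12\int_0^1\bigl(\e^{wt}-1\bigr)\,t^{-3/2}\,\mathrm{d}t,
\]
which has negative real part if $\re w\le0$ and $w\ne0$. As $p(0)>0$, there are no zeros with $\re w\le0$. Thus $\re w_0>0$ and $p(-w_0)\ne0$.

By Hurwitz's theorem $Q$ has a zero $\zeta=\e^{w_n/n}$ with $w_n\to w_0$. The polynomial $Qf-Q^\sharp$ has at most $(C+2)\,n$ coefficients. We evaluate it at $\zeta$ and use Cauchy--Schwarz together with \eqref{eq:deficit}:
\[
 |Q^\sharp(\zeta)|^2\le2\Delta\,(C+2)\,n\,\e^{2(C+2)|w_n|}.
\]
The left-hand side is asymptotic to $n\,|\e^{w_0}p(-w_0)|^2$. Hence $\liminf\Delta>0$.
\end{proof}

\appendix
\section{Glossary}\label{s:glossary}
\begin{itemize}
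 \item[] $A$, and its lower bounds $A_\infty$, $a$: \eqref{eq:A}, \eqref{eq:A_bounds}
 \item[] $B_n=Q^\sharp/Q$ \ Landau's extremal function: \S\ref{s:recap}
 \item[] $D_r$, $P_\ell$ \ Dirichlet kernel, Legendre polynomial: \S\ref{s:kernels}
 \item[] $E$ \ envelope, and its lower bound $G$: \eqref{eq:E}, Proposition~\ref{prop:env}
 \item[] $K$, $q$, $U$ \ parameters and set of frequencies: \eqref{eq:notation}
 \item[] $L_n$, $M(n,m)$, $N_K$ \ constants of Landau, Shapiro, Newman: \eqref{eq:Q}, \eqref{eq:M}, \eqref{eq:N}
 \item[] $R$ \ free factor in the real part: \eqref{eq:F}, \eqref{eq:R_long}, \eqref{eq:R_short}
 \item[] $V$, $v_u$, $\tau$ \ Hermite interpolant and its coefficients: \eqref{eq:V}, \eqref{eq:V_fourier}
 \item[] $y$, $Y$, $\xi$ \ rescaled variables: \eqref{eq:yY}
\end{itemize}

\end{document}
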